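\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{Exact time evolution of spreading from a single seed on generalized random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the course of a contagion started at one node of a generalized random network of size $n$. Nodes are infected at most once, but may respond to the number, order, and timing of the signals they receive. We prove that the gain ratio condition decides whether global spreading is possible for all such rules, and that the infected fraction at time $t$ is $\Phi(We^{\alpha t}/n)+o(1)$. The random variable $W$ records the luck of the first few generations, and the function $\Phi$ is deterministic and computable. When timing matters, the final size can oscillate with $\ln n$ and have no limit.
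\end{abstract}

\maketitle

\section{Introduction}

Epidemics, fashions, and cascading failures often begin with a single individual. Their early progress is ruled by chance, and their later progress by averages over many interacting nodes. A complete account of spreading has to join these two stages.

Dodds, Harris, and Payne~\cite{dhp} described the first stage on generalized random networks. Unifying earlier conditions~\cite{watts,boguna}, they argued that one seed can cause a global event when a gain ratio matrix, which counts infected edges per infected edge, has spectral radius above 1. They named the exact time evolution from a single seed as the main remaining problem. Triggering probabilities and final sizes are known for many models~\cite{gleeson,payne,harris}, with proofs for threshold rules~\cite{lelarge}. Cavity, or message-passing, equations describe the dynamics once a positive fraction of nodes is infected~\cite{karrer,shrestha,lokhov,miller}, and have been justified for synchronous threshold rules~\cite{rossi}. With a single seed, however, their initial condition is zero, and so is their solution.

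The closest earlier result is due to Barbour and Reinert~\cite{br}. For epidemics in which one contact suffices to infect, including epidemics on a configuration model, they proved that the outbreak follows a deterministic curve after a random delay (see also~\cite{jlw}). Their proof connects the seed to a typical node by a single chain of infection, which is not enough when infection depends on several signals. Random delays and random initial conditions have also been established for density-dependent Markov processes with finitely many state variables~\cite{bhkk,cjk}.

Here we solve the single-seed problem for general response rules. These need not be Markovian or monotone: signals may reinforce one another, be forgotten, or inhibit infection. Time may be discrete or continuous, edges may be directed or undirected and correlated, and hubs that resist infection may have infinite degree variance. To our knowledge the single-seed curve has not previously been derived in this setting. We first state and prove the general results, and then apply them to specific networks and rules.

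\section{A general spreading condition and spreading curve}
\label{sec:results}

Each of the $n$ nodes has a type $\nu$ from a countable set. The type fixes the degree $k_\nu$ and the classes $e_1,\dots,e_{k_\nu}$ of the node's stubs (half-edges). There are finitely many classes, and each class $e$ has a conjugate $\bar e$, possibly $e$ itself. Stubs of class $e$ are matched uniformly at random with stubs of class $\bar e$. We assume that their numbers permit this, and we keep loops and multiple edges. The fraction of type $\nu$ nodes is $p^n_\nu$ and tends to $p_\nu$. The limiting number of class $e$ stubs per node is $m_e=m_{\bar e}>0$.

Time runs over $\bT=\mathbb Z$ or $\mathbb R$. Each node independently draws a mark $\omega$ and delays $D_1,\dots,D_k\in(0,\infty]$ from a joint law that depends on its type. A node infected at time $\tau$ sends one signal through stub $j$, and the signal arrives at time $\tau+D_j$. Infinite delays represent failed transmission or recovery, and `infected' always means `ever infected'. The seed is a uniformly chosen node, infected at time 0. Any other node is infected at time
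\[
\tau=F_\nu(x_1,\dots,x_k;\omega)\in\bT\cup\{\infty\},
\]
where $x_i$ is the arrival time at stub $i$, or $\infty$ if no signal comes. The rule $F_\nu$ is any measurable function with three properties:
\begin{enumerate}
\item[(i)] No spontaneous infection: $\tau\ge\min_i x_i$.
\item[(ii)] Causality: if two input vectors have the same arrivals up to time $t$, and one gives $\tau\le t$, then the other gives the same $\tau$.
\item[(iii)] Stationarity: shifting all inputs by $t\in\bT$ shifts $\tau$ by $t$.
\end{enumerate}
In discrete time the finite delays are integers. In continuous time we need some regularity. Marks lie in a Polish space. For each choice of which inputs are finite, $F_\nu$ is jointly continuous at almost every $(x,\omega)$, with Lebesgue measure on the finite inputs. Given $\omega$, each $D_j$ has a density on $(0,\infty)$ bounded by a fixed constant $C_0$. The delays of one node may be dependent, or even equal. The framework includes SIR epidemics, weighted thresholds, and doses that expire as in~\cite{dw}.

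We make two assumptions on degrees, for some $\eta\in(0,1]$ and $\phi>0$.
\begin{enumerate}
\item[(A1)] $\sum_\nu p_\nu k_\nu<\infty$ and $\sum_\nu(1+k_\nu)|p^n_\nu-p_\nu|=O(n^{-\eta})$.
\item[(A2)] Types are either \emph{resistant} or \emph{ordinary}. A resistant type has $k_\nu\ge3/\phi$ and is never infected by fewer than $\phi k_\nu$ signals. The ordinary types satisfy $\sup_n\sum_{\nu\,\mathrm{ordinary}}p^n_\nu k_\nu^{2+\eta}<\infty$.
\end{enumerate}

Early on, every signal meets a fresh node. This defines a branching process of signals, whose ancestors are the signals sent by the seed. The class of a signal is that of the stub receiving it. A class $f$ signal picks a pair $(\nu,i)$ with $e_i=f$ with probability $p_\nu/m_f$. Its children are the signals that this node would send through its other stubs if it had no further input. Writing $\ell_i$ for the value of $F_\nu$ when $x_i=0$ is the only input, the mean offspring measure is
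\begin{equation}
R_{ef}(ds)=\frac1{m_f}\sum_\nu p_\nu\sum_{i\ne j:\ e_i=f,\ e_j=\bar e}\bP(\ell_i+D_j\in ds),\qquad s<\infty .
\label{eq:R}
\end{equation}
Let $\hat R(\beta)=\int e^{-\beta s}R(ds)$. Then $\mathbf R=\hat R(0)$ is the gain ratio matrix of~\cite{dhp}, summed over the node types within each class. Let $P_{\rm trig}$ be the survival probability of the branching process, and $S_n$ the final number of infected nodes.

\begin{theorem}[Spreading condition]
\label{thm:cond}
Assume (A1) and (A2), and that no irreducible block of $\mathbf R$ has spectral radius exactly 1. Then $\bP(S_n>\varepsilon_nn)\to P_{\rm trig}$ whenever $\varepsilon_n\to0$ and $\varepsilon_nn\to\infty$. Thus outbreaks are either bounded or global, and global ones have positive probability if and only if $\mathbf R$ has spectral radius above 1.
\end{theorem}

To follow the outbreak in time we add two assumptions.
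\begin{enumerate}
\item[(A3)] $\sum_\nu p_\nu k_\nu\sum_j\bP(D_j\le\delta)<\infty$ for some $\delta>0$. This is automatic in discrete time, and also when the degree variance is finite.
\item[(A4)] One irreducible block of $\mathbf R$, the \emph{core}, has spectral radius above 1, and all others have spectral radius below 1. In discrete time, the possible times for a line of descent to return to a core class have greatest common divisor 1.
\end{enumerate}
The growth rate $\alpha>0$ is the unique value at which $\hat R(\alpha)$ has spectral radius 1. Let $M_{ef}(s)$ be the mean number of class $e$ signals arriving in $[0,s]$ in the family of a class $f$ signal at time 0, that signal included. We show in Sec.~\ref{sec:bp} that
\begin{equation}
e^{-\alpha s}M_{ef}(s)\to c_eh_f\qquad(s\to\infty,\ s\in\bT),
\label{eq:renewal}
\end{equation}
where $c$ and $h$ are nonnegative right and left eigenvectors of $\hat R(\alpha)$ with eigenvalue 1. Let $V(t)$ be the sum of $h_ee^{-\alpha Y}$ over the signals, of class $e$ and arrival time $Y>t$, whose parent has arrived by time $t$ or is the seed. This is Nerman's martingale~\cite{nerman}, and we write $W=\lim_{t\to\infty}V(t)$.

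The later stage is described by measures $\theta_e$ on $\bT$ of mass at most 1. We read $\theta_e$ as the law of the arrival time at a class $e$ stub, with the missing mass at $\infty$, and write $\theta_e(t)$ for the mass of $(-\infty,t]$. The cavity equation is
\begin{equation}
\theta=\cG\theta,\qquad
(\cG\theta)_e(t)=\frac1{m_e}\sum_\nu p_\nu\sum_{j:\,e_j=\bar e}\bP\bigl(F_\nu(X^{(j)};\omega)+D_j\le t\bigr).
\label{eq:cavity}
\end{equation}
Here $X$ has independent entries $X_i\sim\theta_{e_i}$, independent of $(\omega,D)$, and $X^{(j)}$ is $X$ with its $j$th entry set to $\infty$. We need solutions on the whole time axis, as Diekmann~\cite{diekmann} did for the Kermack--McKendrick equation.

\begin{theorem}[Spreading curve]
\label{thm:curve}
Assume (A1)--(A4).

(a) For each $w\ge0$, Eq.~\eqref{eq:cavity} has exactly one solution $\theta^w$ such that $e^{-\alpha t}\theta^w_e(t)\to wc_e/m_e$ as $t\to-\infty$ in $\bT$. It is obtained by iterating $\cG$ on the exponential $wc_ee^{\alpha t}/m_e$, cut off at a sufficiently early time. The function
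\begin{equation}
\Phi(w)=\sum_\nu p_\nu\,\bP\bigl(F_\nu(X;\omega)\le0\bigr),\qquad X_i\sim\theta^w_{e_i}\ \text{independent},
\label{eq:Phi}
\end{equation}
is continuous, and is positive exactly when $w>0$.

(b) Let $a_n(t)$ be the fraction of nodes infected by time $t$. For each $n$, the contagion can be coupled with the branching process so that, for every fixed $L$,
\begin{equation}
\sup_{t\in\bT,\ 0\le t\le\alpha^{-1}\ln n+L}\left|a_n(t)-\Phi\!\left(\frac{We^{\alpha t}}n\right)\right|\to0\quad\text{in probability.}
\label{eq:main}
\end{equation}
The same holds for each type separately, with the corresponding term of Eq.~\eqref{eq:Phi}. Moreover, $\bP(W>0)=P_{\rm trig}$.
\end{theorem}

In continuous time, then, all global outbreaks trace the same curve, centered at time $\alpha^{-1}\ln(n/W)$. In discrete time the fractional part of that time also matters, and we will see that it can change the final outcome.

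\section{Derivation of the general results}

We follow the outbreak through three stages: branching, exponential growth up to a small positive fraction, and nonlinear growth. We condition throughout on the type of the seed, which is harmless by (A1). Constants $C$ may depend on that type, and $n$ is taken large. We use the von Bahr--Esseen inequality~\cite{vbe}: martingale differences satisfy $\bE|\sum_l\Delta_l|^{1+\eta}\le2\sum_l\bE|\Delta_l|^{1+\eta}$.

Put $q_\nu=1$ for ordinary types and $q_\nu=\lceil\phi k_\nu\rceil-1$ for resistant ones. Then for some $u_0>0$,
\begin{equation}
\sum_\nu p^n_\nu k_\nu^2\,\bP\bigl(\Bin(k_\nu,u)\ge q_\nu\bigr)\le Cu^\eta\qquad(u\le u_0),
\label{eq:basic}
\end{equation}
and likewise with $p_\nu$ in place of $p_\nu^n$. For ordinary types the probability is at most $(ku)^\eta$. For resistant types $q\ge1+\phi k/3$, so it is at most $2^ku^{1+\phi k/3}$, which is $O(uk^{-2})$ once $u^{\phi/3}\le1/4$. This estimate will control every effect of multiple signals in the first two stages.

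\subsection{The branching stage}
\label{sec:bp}

Assume (A4) and fix a core class $o$. Deleting $o$ from $\hat R(\alpha)$ leaves a matrix of spectral radius below 1. By continuity the same is true at some $\alpha'<\alpha$. Lines of descent that avoid $o$ therefore have a finite Laplace transform at $\alpha'$.

Every other line splits, at its visits to $o$, into an initial piece, a sequence of returns, and a final piece. The measure of one return, weighted by $e^{-\alpha s}$, has mass 1 because $\det(I-\hat R(\alpha))=0$. It has finite mean and is absolutely continuous or aperiodic. The renewal theorem and dominated convergence now give Eq.~\eqref{eq:renewal}, with $h$ and $c$ proportional to the transforms of the initial and final pieces. Both are positive on the core. Taking limits in $M=I+M*R=I+R*M$ shows that they are eigenvectors. In particular $M(s)\le Ce^{\alpha s}$.

Handle the signals in order of arrival. Since $h$ is a left eigenvector, a signal at time $t$ changes $V$ by a centered amount whose $(1+\eta)$th moment is at most $Ce^{-(1+\eta)\alpha t}$. These bounds have finite expected sum, so $V$ converges almost surely and in mean. The family of a core signal thus has a positive limit with positive probability. The other classes are subcritical, so on survival core signals occur in infinitely many generations. L\'evy's zero--one law then gives $W>0$ on survival, and clearly $W=0$ on extinction.

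\subsection{Revealing the network}

We reveal edges as they are used, with a device in the spirit of~\cite{sellke,jl}. Give each stub $s$ an independent uniform label $U_s\in(0,1)$, and call a stub \emph{free} until it is paired. When the signal from a free stub is due, pair that stub with the free stub of conjugate class, other than itself, that has the smallest label. We call this one \emph{step}. Given the past, the receiving stub is uniform among those available, so the matching has the correct law. A stub that has already received sends nothing; its partner is already infected, so by causality nothing is lost. In discrete time we order simultaneous signals by independent uniform variables $J_s\in(0,1)$. In continuous time we break ties in any fixed way.

The \emph{level} $\theta^n_e(t)$ is the largest label among class $e$ stubs that have received by time $t$, or 0 if there are none. All class $e$ stubs with labels up to the level are paired.

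Reveal a node's mark and delays when it first receives a signal. The first $K$ steps, for any fixed $K$, meet fresh nodes with probability $1-o(1)$, and by (A1) their types have almost the limiting law. We couple the contagion with the branching process step by step, so that they agree for any fixed number of steps with probability $1-o(1)$.

A \emph{pending} signal $(e,Y)$ is one that a free stub would deliver, to class $e$ at time $Y<\infty$, if its node received nothing more. Each step delivers the earliest pending signal. Given functions $\psi_e$, let $Q$ be the sum of $\psi_e(Y)$ over pending signals. Write $l^*=\max(l,\sqrt n)$.

\begin{lemma}
\label{lem:step}
There are $\kappa,\varepsilon_0\in(0,1)$ and a stopping step $\sigma$ with $\bP(\sigma\le\varepsilon n)\le C\varepsilon^\kappa$ for $n^{-1/2}\le\varepsilon\le\varepsilon_0$, such that the following holds. Suppose that step $l\le\min(\sigma,\varepsilon_0n)$ delivers $(f,t)$, and that $|\psi_e(Y)|\le B$ for all $e$ and $Y\ge t$. Then $Q$ changes by
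\begin{equation}
-\psi_f(t)+\sum_e\int\psi_e(t+s)R_{ef}(ds)+B(\Delta_l+\Delta_l'),
\label{eq:step}
\end{equation}
where, conditionally on the past, $\bE\Delta_l=0$, $\bE|\Delta_l|^{1+\eta}\le C$, and $\bE|\Delta'_l|\le C(l^*/n)^\kappa$.
\end{lemma}

\emph{Proof.} Call a node \emph{primed} if it is the seed or has received at least $q_\nu$ signals. Let $H_l$ be $n^{-1}\sum k_v^2$, summed over the nodes $v$ that are primed after $l$ steps (or at the end, if that comes first).

After $l\ge\sqrt n$ steps, $2l$ stubs are paired. Put $u=4l/(n\min_em_e)$. Except with probability $Ce^{-l/C}$, each class has more than $2l$ labels below $u$, and then every level is at most $u$. In that case each primed node other than the seed has at least $q_\nu$ labels in $(0,u]$. Since $H_l=O(n)$ always, Eq.~\eqref{eq:basic} gives $\bE H_l\le C(l/n)^\eta$ as long as $u\le u_0$. Let $\sigma$ be the first $l$ with $H_l>(l^*/n)^{\eta/2}$. As $H_l$ is nondecreasing, Markov's inequality along doubling values of $l$ gives $\bP(\sigma\le\varepsilon n)\le C\varepsilon^{\eta/2}$.

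At step $l$, each available stub receives with probability $[1+O(l/n+n^{-\eta})]/(nm_f)$. There are three kinds of receiving node.
\begin{enumerate}
\item An unprimed resistant node has no pending signals before or after the step. Resistant types also contribute nothing to Eq.~\eqref{eq:R}.
\item A primed node $v$ loses at most $k_v$ pending signals and gains at most $k_v$. By causality all of them have times at least $t$. The expected absolute change from such nodes is at most $CBH_{l-1}$.
\item An unprimed ordinary node is fresh, and adds the same signals as in the branching process. Let $B\Delta_l$ be the contribution of this case minus its conditional mean. The moment bound on $\Delta_l$ follows from (A2).
\end{enumerate}
The conditional mean in the third case differs from the integral in Eq.~\eqref{eq:step} for three reasons. Omitting the primed nodes costs at most $CBH_{l-1}$. The normalization costs $CB(l/n+n^{-\eta})$. Replacing $p^n$ by $p$ costs $CB\sum_{\rm ordinary}k_\nu^2|p_\nu^n-p_\nu|$, which is $O(Bn^{-\eta^2/(1+\eta)})$ by H\"older's inequality, (A1), and (A2). For $l\le\sigma$ and $\kappa$ small, each of these is at most $CB(l^*/n)^\kappa$. \proofend

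\subsection{The spreading condition}

We now prove Theorem~\ref{thm:cond}. There is no nonzero $x\ge0$ with $\mathbf Rx=x$. Indeed, the restriction of such an $x$ to a block that receives nothing from the rest of its support would be a nonnegative eigenvector of that block with eigenvalue 1. By Gordan's theorem of the alternative, there is therefore a real vector $\psi$ with $\sum_e\psi_e\mathbf R_{ef}-\psi_f\ge1$ for every $f$.

Apply Lemma~\ref{lem:step} with these constant weights. After $j\le\min(\sigma,\varepsilon_0n)$ steps,
\[
Q\ge-C+j+B\sum_{l\le j}(\Delta_l+\Delta'_l).
\]
If the contagion ends at step $j$, then $Q=0$. For large $j$, either $|\sum_{l\le j}\Delta_l|$ or $\sum_{l\le j}|\Delta_l'|$ must then exceed $j/(4B)$. Consider one range $J\le j<2J$. The first event occurs there with probability at most $CJ^{-\eta}$, by Doob's inequality. The second has probability at most $C(J^*/n)^\kappa$, by Markov's inequality. Summing over doubling values of $J$, the total number of steps $N$ satisfies
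\[
\limsup_{n\to\infty}\bP(K\le N\le\varepsilon n)\le C(K^{-\eta}+\varepsilon^\kappa)
\]
for large $K$ and small $\varepsilon$.

By the coupling, $\lim_K\lim_n\bP(N\ge K)=P_{\rm trig}$. Also $S_n\le N+1$, while $N$ is at most the total degree of the infected nodes. Degrees are uniformly integrable by (A1), so $N>\varepsilon n$ forces $S_n>\varepsilon'n$ for some $\varepsilon'>0$. This proves the limit.

Finally, if the spectral radius is below 1, the branching process dies out. If it is above 1, some block is supercritical, and the seed sends a signal of that block with positive probability. Averaged over the seed's type, $P_{\rm trig}$ is then positive. \proofend

\subsection{Growth up to a small positive fraction}

From here on we assume (A1)--(A4). Let $t_n=\lfloor\alpha^{-1}\ln n\rfloor$, and let $N_e(t)$ count the signals received by class $e$ stubs up to time $t$.

\begin{lemma}
\label{lem:linear}
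For all large $L\in\bT$ and all $\varepsilon\in(0,1)$, with $T=t_n-L$,
\[
\limsup_{n\to\infty}\bP\bigl(|e^{-\alpha T}N_e(T)-c_eW|>\varepsilon\bigr)\le C\varepsilon^{-1}e^{-\alpha\kappa L/2}.
\]
\end{lemma}

\emph{Proof.} Put $z(t)=e^{\alpha t}/n$, so that $z(T)\le e^{-\alpha L}$. Let $Y_l$ be the time of step $l$, and consider only steps with $Y_l\le T$. Halt after step $\sigma$, or after the first step with $l>nz(Y_l)^{1/2}$, whichever is earlier. Every step taken has $l^*\le2nz(Y_l)^{1/2}$, and hence conditional error $\bE|\Delta_l'|\le Cz(Y_l)^{\kappa/2}$. Let $\tilde N(t)$ count the steps taken by time $t$.

For a target time $T'\le T$, choose $\psi_f(Y)=M_{ef}(T'-Y)$, which is zero for $Y>T'$. We may take $B=Ce^{\alpha(T'-Y_l)}$. Because $M=I+M*R$, the first two terms of Eq.~\eqref{eq:step} cancel the increase of $N_e$. Up to time $T'$, therefore,
\begin{equation}
N_e+Q\quad\text{changes at step $l$ by}\quad Ce^{\alpha(T'-Y_l)}(\Delta_l+\Delta_l').
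\label{eq:mart}
\end{equation}

Let $\Lambda=\sup_{0\le t\le T}e^{-\alpha t}\bE\tilde N(t)$, which is finite. Grouping the steps into unit time intervals gives
\begin{equation}
\bE\sum_le^{-\alpha Y_l}z(Y_l)^{\kappa/2}\le C\Lambda z(T)^{\kappa/2}.
\label{eq:err}
\end{equation}
Initially $Q\le Ce^{\alpha T'}$, and always $Q\ge0$. Taking expectations in Eq.~\eqref{eq:mart} and summing over $e$ yields $\Lambda\le C+C\Lambda z(T)^{\kappa/2}$. Hence $\Lambda\le C$ for large $L$.

By Markov's inequality, the second halting rule is triggered during $(j-1,j]$ with probability at most $Cz(j)^{1/2}$. Summing over $j$ and using the bound on $\sigma$, we halt with probability at most $Cz(T)^{\kappa/2}$.

Now take $T'=T$ and fix a time $s$. With probability $1-o(1)$, the contagion agrees with the branching process up to time $s$. By Eq.~\eqref{eq:renewal}, the value of $e^{-\alpha T}(N_e+Q)$ at time $s$ then differs from $c_eV(s)$ by a quantity tending to zero in probability. By Eqs.~\eqref{eq:mart} and~\eqref{eq:err}, its expected absolute change after time $s$ is at most
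\[
C\Bigl(\bE\sum_{Y_l>s}e^{-(1+\eta)\alpha Y_l}\Bigr)^{1/(1+\eta)}+Cz(T)^{\kappa/2}
\le Ce^{-\eta\alpha s/(1+\eta)}+Ce^{-\alpha\kappa L/2}.
\]
If we have not halted, then $Q=0$ at time $T$. Letting $n\to\infty$ and then $s\to\infty$ completes the proof. \proofend

\subsection{The solution that leaves the uninfected state}

We next prove Theorem~\ref{thm:curve}(a). For a vector $\zeta$ of signed measures, let $|\zeta_e|(t)$ be the total variation of $\zeta_e$ on $(-\infty,t]$, and let $|\zeta|(t)=\sum_e|\zeta_e|(t)$. Write $\cG=\cL+\cN$, where $(\cL\theta)_e=m_e^{-1}\sum_fm_fR_{ef}*\theta_f$. If all $\theta_e(t)$ and $\theta'_e(t)$ are at most $u\le u_0$, then
\begin{equation}
|\cN\theta-\cN\theta'|(t)\le Cu^\eta|\theta-\theta'|(t).
\label{eq:lip}
\end{equation}
To see this, change the input laws of a node from $\theta'$ to $\theta$ one at a time. Changing input $i$ alters the law of the output $Y$ of stub $j$ by
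\[
\int(\theta-\theta')_{e_i}(dx)\,\bigl[\bP(Y\in\cdot\mid X_i=x)-\bP(Y\in\cdot\mid X_i=\infty)\bigr].
\]
By causality, only inputs up to time $t$ matter on $(-\infty,t]$. On the event that fewer than $q_\nu$ other inputs have arrived by then, the bracket takes the value it has with no other inputs. Those values sum to $\cL(\theta-\theta')$. There are at most $k_\nu^2$ pairs $(i,j)$, so Eq.~\eqref{eq:basic} bounds the remainder.

\emph{Early times.} Let $\beta=(1+\eta)\alpha$. Since $\hat R(\beta)$ has spectral radius below 1, there are $y>0$ and $\varrho<1$ with $\hat R(\beta)y\le\varrho y$. In the norm
\[
\|\zeta\|=\max_e\sup_{t\le b}e^{-\beta t}m_e|\zeta_e|(t)/y_e
\]
we have $\|\cL\zeta\|\le\varrho\|\zeta\|$. The measure $\lambda^w$ with $\lambda^w_e(t)=wc_ee^{\alpha t}/m_e$ for $t\in\bT$ is fixed by $\cL$.

Fix $w_0$ and take $w\le w_0$. Consider the nonnegative $\theta$ on $(-\infty,b]$ with $\|\theta-\lambda^w\|\le K$. If $Ke^{\eta\alpha b}\le1$, they satisfy $\theta_e(t)\le C(w_0+1)e^{\alpha t}$. For $b$ very negative, Eq.~\eqref{eq:lip} then gives $\|\cN\theta\|\le C(w_0+1)^{1+\eta}$. Choose first $K$ large and then $b$ very negative. The map $\cG$ sends this set into itself, and by Eq.~\eqref{eq:lip} it is a contraction there. The iterates $\theta^{(j)}$, started from $\lambda^w$ restricted to $(-\infty,b]$, therefore converge on $(-\infty,b]$, uniformly in $w\le w_0$. The limit has the required asymptotics.

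\emph{Later times.} Split each output according to whether its delay exceeds $\delta$. The part with the longer delay depends, up to time $t+\delta$, only on inputs up to time $t$. By (A3) and dominated convergence, we can choose $\delta$ so that for all $t$,
\begin{equation}
|\cG\theta-\cG\theta'|(t+\delta)\le\chi\bigl(|\theta-\theta'|(t)\bigr)+\tfrac12|\theta-\theta'|(t+\delta),
\label{eq:forward}
\end{equation}
where $\chi(x)=C\sum_\nu p_\nu k_\nu\min(1,k_\nu x)$ tends to 0 with $x$. Thus if
\[
\limsup_{j,j'\to\infty}\ \sup_{w\le w_0}|\theta^{(j)}-\theta^{(j')}|(t)
\]
vanishes at $t$, it vanishes at $t+\delta$. The iterates converge in total variation on every half-line. We also have $|\cG\theta-\cG\theta'|(t)\le\chi(|\theta-\theta'|(t))$. Hence the limit $\theta^w$ solves Eq.~\eqref{eq:cavity}, and it is continuous in $w$, as is $\Phi$.

\emph{Uniqueness.} Let $\theta$ be any solution with the stated asymptotics. For $b$ very negative, $\|\cN\theta\|<\infty$ by Eq.~\eqref{eq:lip}, and
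\[
\theta-\lambda^w=\cL^j(\theta-\lambda^w)+\sum_{i<j}\cL^i\cN\theta .
\]
The distribution function of $\theta-\lambda^w$ is $o(e^{\alpha t})$ as $t\to-\infty$. The measures $e^{-\alpha s}R^{*j}(ds)$ have total masses $\hat R(\alpha)^j$, which are bounded by (A4). Their mass on any bounded interval tends to zero, since $M$ is finite. So the distribution function of the first term on the right tends to zero as $j\to\infty$. It follows that $\theta-\lambda^w=\sum_i\cL^i\cN\theta$, which has finite norm. Two such solutions thus obey $\|\theta-\theta'\|\le(\varrho+Cu^\eta)\|\theta-\theta'\|<\infty$, with $u$ as small as we like. They agree at early times, and by Eq.~\eqref{eq:forward} at all times.

Uniqueness and stationarity give $\theta^w(\cdot+t)=\theta^{we^{\alpha t}}$ for $t\in\bT$. Under $\theta^w$, a node is therefore infected by time $t$ with probability $\Phi(we^{\alpha t})$. Clearly $\Phi(0)=0$. If $w>0$ and $t$ is very negative, then $\theta^w_o(t)>0$ and all $\theta^w_e(t)<1$. By Eq.~\eqref{eq:cavity}, a node with one input removed is infected by time $t$ with positive probability. That input has positive probability of not arriving by then in any case, so $\Phi(w)\ge\Phi(we^{\alpha t})>0$. \proofend

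\subsection{The nonlinear stage}

Here it is enough to treat continuous time. In discrete time, we use the rule $F(\lfloor x\rfloor;\omega)+1$ and the delays $D_s-1+J_s$. The integer parts of the new arrival times are the old arrival times, and the steps occur in the same order. Taking $\omega$ to be the table of values of the rule, an element of a countable product of discrete spaces, we obtain all the regularity assumed in Sec.~\ref{sec:results}. Stationarity holds only for integer shifts, but no others are used below.

Measure time from $t_n$. For each stub $s$ of class $e$, define
\[
X_s=\inf\{t:\theta_e^n(t)\ge U_s\},\qquad Y_s=\tau+D_s,
\]
where $\tau$ is the infection time of its node. At time $X_s$ the stub receives a signal, unless it has already sent one, in which case its node was infected before $X_s$. By causality, every node other than the seed satisfies $\tau=F_\nu(X;\omega)$ \emph{exactly}. Each node is thus a function of its own labels, mark, and delays, and of the levels.

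\begin{lemma}
\label{lem:cavity}
Consider a sequence of realizations along which:
\begin{enumerate}
\item[(a)] for each type with $p_\nu>0$, the empirical law of labels, marks, and delays converges weakly to the true law;
\item[(b)] for rational $t<t'$, at most $n[C(t'-t)+o(1)]$ stubs have $Y_s\in(t,t']$;
\item[(c)] $\theta^n(t)\to\theta(t)$ for rational $t$, and $\theta(t)\to0$ as $t\to-\infty$.
\end{enumerate}
Then $\theta$ extends to a continuous solution of Eq.~\eqref{eq:cavity}. The fraction of type $\nu$ nodes infected by time $t$ tends to $\bP(F_\nu(X;\omega)\le t)$, with independent $X_i\sim\theta_{e_i}$, wherever this is continuous in $t$. Moreover,
\begin{equation}
N_e(t)/n\to m_e\int_{-\infty}^t(1-\theta_{\bar e})\,d\theta_e .
\label{eq:count}
\end{equation}
\end{lemma}

\emph{Proof.} Fix a rational $\delta>0$ with $C_0\delta\le1/2$. Suppose that $t_0$ is rational and all $\theta_e(t_0)<1$, as holds at early times. Put $t_1=t_0+\delta$. We prove the claims up to time $t_1$, and show that all $\theta_e(t_1)<1$. Induction then finishes the proof.

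Take rational $t<t'$ in $[t_0,t_1]$. Consider the class $e$ stubs that have a label in $(\theta^n_e(t),\theta^n_e(t')]$, a delay above $\delta$, and a node whose other labels all exceed their levels at time $t_0$. Apart from the seed, such a node has no input by $t_0$. The stub therefore cannot send by $t_1$, and must receive during $(t,t']$. By (a), the number of these stubs is $n\gamma_e[\theta_e(t')-\theta_e(t)]+o(n)$, where
\[
\gamma_e=\sum_\nu p_\nu\sum_{j:\,e_j=e}\bP(D_j>\delta)\prod_{i\ne j}[1-\theta_{e_i}(t_0)]>0 .
\]
By (b), $\theta$ is Lipschitz on $[t_0,t_1]$. The same argument applies to earlier intervals. Hence $\theta$ is absolutely continuous on $(-\infty,t_1]$, and $\theta^n\to\theta$ at every point there.

Replace all $X_s>t_1$ by $\infty$, which changes nothing up to time $t_1$. Unless a label is one of countably many values, the generalized inverses of $\theta^n_e$ converge to that of $\theta_e$, also along labels converging to the given one. The limiting inputs have densities, so $F_\nu$ is almost surely continuous at them. By (a) and the extended continuous mapping theorem~\cite{kallenberg}, the empirical law of $(X,\tau,D)$ for each type converges to the law with independent inputs $X_i\sim\theta_{e_i}$. By (A1), we may sum over types with degree weights. This proves the claim about infected fractions.

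A stub receives if $X_s<Y_s$ and sends if $Y_s<X_s$. Finite ties have probability zero in the limit, because delays have densities. By causality, these two events are unchanged if we compute $Y_s$ with the stub's own input set to $\infty$, and so is the sending time. For a class $e$ stub, this modified time is independent of $X_s$ in the limit and has law $g_{\bar e}$, where $g=\cG\theta$. Every signal received by class $e$ is sent by class $\bar e$, so
\begin{equation}
(1-g_{\bar e})\,d\theta_e=(1-\theta_{\bar e})\,dg_e .
\label{eq:balance}
\end{equation}
Together with the same equation for $\bar e$, this shows that $(1-\theta_e)(1-g_{\bar e})$ and $(1-\theta_{\bar e})(1-g_e)$ have the same differential. Both tend to 1 at $-\infty$, so they are equal.

The nodes counted in $\gamma_e$ show that $g_{\bar e}(t_1)\le1-\gamma_e/m_e<1$ for every $e$. Multiplying Eq.~\eqref{eq:balance} by $(1-g_e)/(1-g_{\bar e})$ therefore gives $(1-g_e)\,d\theta_e=(1-\theta_e)\,dg_e$. So $(1-\theta_e)/(1-g_e)$ is constant, and $\theta=g$ up to time $t_1$. In particular $\theta_e(t_1)<1$. The count of receiving stubs gives Eq.~\eqref{eq:count}. \proofend

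\subsection{Joining the stages}

It remains to prove Eq.~\eqref{eq:main}. Hypothesis (a) of Lemma~\ref{lem:cavity} holds in probability by the law of large numbers. For (b), reveal all labels and marks at the start, but reveal a node's delays only when it is infected. Node $v$ then contributes at most $C_0k_v(t'-t)$ in conditional mean. The centered contributions are martingale differences with total variance at most $\sum_vk_v^2$, which is $o(n^2)$ by (A1). So (b) also holds in probability.

Let $\xi_n=e^{\alpha t_n}/n\in(e^{-\alpha},1]$. Any subsequence has a further subsequence along which $\xi_n\to\xi$, and along which $W$, the levels, and the counts $N_e(t)/n$ at rational shifted times converge jointly in law. By Skorokhod's representation theorem~\cite{kallenberg}, we may assume that they converge almost surely and that (a) and (b) hold almost surely. Call the limits of the levels and counts $\theta_e(t)$ and $n_e(t)$.

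Lemma~\ref{lem:linear} gives
\[
\bP\bigl(|e^{\alpha L}n_e(-L)/\xi-c_eW|>\varepsilon\bigr)\le C\varepsilon^{-1}e^{-\alpha\kappa L/2}.
\]
Apply the Borel--Cantelli lemma along integer $L$ in discrete time, and along arbitrarily fine rational grids in continuous time. Since $n_e$ is monotone, we obtain $e^{-\alpha t}n_e(t)\to\xi Wc_e$ almost surely as $t\to-\infty$ in $\bT$. (In discrete time, time $t$ corresponds to time $t+1$ of the continuous version.)

All stubs below a level are paired, so $m_e\theta_e(t)\le n_e(t)+n_{\bar e}(t)$, and hypothesis (c) holds. By Lemma~\ref{lem:cavity}, $\theta$ solves the cavity equation. In discrete time, taking integer parts turns it into a solution on $\mathbb Z$. By Eq.~\eqref{eq:count}, $n_e(t)$ lies between $m_e\theta_e(t)[1-\theta_{\bar e}(t)]$ and $m_e\theta_e(t)$. Hence $e^{-\alpha t}\theta_e(t)\to\xi Wc_e/m_e$, and uniqueness gives $\theta=\theta^{\xi W}$.

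Therefore $a_n(t_n+t)\to\Phi(\xi We^{\alpha t})$ for each $t\in\bT$, and likewise for each type. Both sides are nondecreasing in $t$, and the limit is continuous on $\bT$ and vanishes at $-\infty$. The convergence is thus uniform on half-lines. Continuity of $\Phi$ allows us to replace $\xi$ by $\xi_n$. As the subsequence was arbitrary, Eq.~\eqref{eq:main} follows. \proofend

\section{Application to undirected, directed, and mixed random networks}

The six network families of~\cite{dhp} correspond to different choices of stub classes. Uncorrelated undirected networks have one self-conjugate class $\mathrm u$. Directed networks have conjugate classes $\mathrm i$ and $\mathrm o$, with infinite delays on incoming stubs. Mixed networks have all three classes. In the three correlated families, a class also records the degree vectors at both ends of the edge. The number of classes is finite if degrees are bounded, or if correlations depend only on finitely many degree ranges.

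We begin with threshold rules, under which a node is infected on receiving its $r$th signal, for a random $r\ge1$. On an uncorrelated mixed network with degree distribution $P_{\vec k}$, put
\[
b_{\vec k}(j;\theta)=\bP\bigl(\Bin(j,\theta_{\mathrm u})+\Bin(k_{\mathrm i},\theta_{\mathrm i})\ge r\bigr)
\]
and
\begin{equation}
G_{\mathrm u}(\theta)=\sum_{\vec k}\frac{k_{\mathrm u}P_{\vec k}}{\langle k_{\mathrm u}\rangle}\,b_{\vec k}(k_{\mathrm u}-1;\theta),\qquad
G_{\mathrm i}(\theta)=\sum_{\vec k}\frac{k_{\mathrm o}P_{\vec k}}{\langle k_{\mathrm o}\rangle}\,b_{\vec k}(k_{\mathrm u};\theta).
\end{equation}
Purely undirected or directed networks keep only one component. Correlated networks have one component for each class. Suppose that the delays on all sending stubs have one law $\pi$, independent of the thresholds. Writing $\Psi(w)=\theta^w(0)$, we find in the uncorrelated case
\[
\Phi(w)=\sum_{\vec k}P_{\vec k}\,b_{\vec k}\bigl(k_{\mathrm u};\Psi(w)\bigr).
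\]
Table~\ref{tab} gives $\Psi$ for the usual updating schemes.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|}
\hline
Delays & Cavity equation & Growth rate & Solution\\
\hline
Synchronous, $D=1$ & $\theta(t+1)=G(\theta(t))$ & $\alpha=\ln\mu$ & $\Psi(w)=\lim_jG^{\circ j}(wv\mu^{-j})$\\[3pt]
Exponential, rate 1 & $\dot\theta=G(\theta)-\theta$ & $\alpha=\mu-1$ & $w=\Psi\exp\int_0^\Psi\bigl[\frac{\alpha}{G(y)-y}-\frac1y\bigr]dy$\\[3pt]
General law $\pi$ & $\theta(t)=\int G(\theta(t-s))\pi(ds)$ & $\mu\int e^{-\alpha s}\pi(ds)=1$ & iteration of $\cG$\\[3pt]
\hline
\end{tabular}
\caption{Single-seed curves for threshold rules. Here $\mu$ is the spectral radius of $\mathbf R$, $v_e=c_e/m_e$, and $G^{\circ j}$ is the $j$th iterate. The quadrature is for one receiving class, normalized so that $v=1$.}
\label{tab}
\end{table}

In Watts's model~\cite{watts} on an undirected network, with fractional thresholds at least $\phi$, all nodes of degree at least $3/\phi$ are resistant. Then (A2) holds automatically, and in discrete time so does (A3). Theorem~\ref{thm:curve} thus covers synchronous cascades on scale-free networks with infinite degree variance.

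Some cases have closed forms. Take a 4-regular network with synchronous updates, in which two thirds of the nodes have threshold 1 and the rest have threshold 2. Then $G(\theta)=2\theta-\theta^2$ and $\Psi(w)=1-e^{-w}$, so
\begin{equation}
a_n(t)=1-\tfrac43e^{-3w}+\tfrac13e^{-4w}+o(1),\qquad w=W2^t/n.
\end{equation}
Here $W=\lim_t2^{-t-1}Z_t$, where $Z_1=4$ and each member of generation $Z_t$ has three children with probability $2/3$ and none otherwise. With equal numbers of the two thresholds and exponential delays, we have instead $\dot\theta=\theta(1-\theta^2)/2$ and $\Psi(w)=w/\sqrt{1+w^2}$.

We turn finally to a rule that depends on timing. Let $n$ be a multiple of 4, and let all finite delays equal 1. Half of the nodes are \emph{spreaders}. They have $d\ge3$ undirected edges among themselves and two outgoing edges, and they are infected by their first signal. The other half are \emph{listeners}. They have two incoming edges, and are infected only if both signals arrive in the same time step. Suppose that the seed is a spreader.

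The branching process is deterministic, with growth factor $\mu=d-1$. By time $t$ it has delivered $d(\mu^t-1)/(\mu-1)$ signals to the $dn/2$ undirected stubs. Since $G_{\mathrm u}(\theta)=1-(1-\theta)^\mu$, Theorem~\ref{thm:curve} shows that the infected fraction of spreaders is $1-\exp(-y\mu^t)+o(1)$, where $y=2d/[(d-2)n]$. As $L\to\infty$, nearly all spreaders are infected within the window of Eq.~\eqref{eq:main}, and nearly all listeners receive both signals. The final size therefore satisfies
\begin{equation}
\frac{S_n}{n}-\frac{1+f(y)}2\to0\quad\text{in probability},\qquad
f(y)=\sum_{t\in\mathbb Z}\bigl(e^{-y\mu^t}-e^{-y\mu^{t+1}}\bigr)^2 .
\end{equation}
The function $f$ is continuous and obeys $f(\mu y)=f(y)$. It is not constant, since for $s=2\pi i/\ln\mu$,
\[
\int_1^\mu f(y)y^{s-1}dy=\int_0^\infty(e^{-y}-e^{-\mu y})^2y^{s-1}dy=2\Gamma(s)\bigl[2^{-s}-(1+\mu)^{-s}\bigr],
\]
which is nonzero because $1<(1+\mu)/2<\mu$. Hence $S_n/n$ oscillates periodically in $\ln n$ and has no limit. The effect can be large: as $d\to\infty$, $f(\ln2)\to1/2$ while $f(\mu^{-1/2})\to1$.

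Barbour and Reinert~\cite{br} noted that discrete time shifts the points at which an epidemic curve is sampled. Here the shift changes the outcome itself. No formula independent of $n$, such as that of~\cite{gleeson} for threshold rules, can give the final size for every rule in our class.

\section{Concluding remarks}

We have shown that resolving the gain ratio matrix in time yields much more than a test for spreading. It fixes the growth rate and selects the one solution of the cavity equation that a single seed can follow. The whole random history of the early outbreak enters the macroscopic curve through the single number $W$.

The restriction to finitely many stub classes cannot simply be dropped, even for the spreading condition. Arrange $n=2^I-1$ nodes in layers of sizes $2^{I-1},\dots,2,1$. Let each node outside the last layer send two edges to the next layer, whose nodes have in-degree 4, and let every signal infect. With one class of edges per layer, the limiting gain ratio matrix is twice a shift operator and has spectral radius 2. Yet any seed reaches at most $\sum_j\min(2^j,n2^{-j})=O(\sqrt n)$ nodes.

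Our results do not cover reinfection, or easily infected hubs whose degrees have infinite variance. Equation~\eqref{eq:main} also stops a bounded, though arbitrarily long, time after takeoff, so it does not rule out a later wave in an outbreak that has nearly stalled. These cases need further ideas.

\begin{thebibliography}{99}
\bibitem{dhp} P. S. Dodds, K. D. Harris, and J. L. Payne, Phys. Rev. E \textbf{83}, 056122 (2011); arXiv:1101.5591.
\bibitem{watts} D. J. Watts, Proc. Natl. Acad. Sci. \textbf{99}, 5766 (2002).
\bibitem{boguna} M. Bogu\~n\'a and M. \'A. Serrano, Phys. Rev. E \textbf{72}, 016106 (2005).
\bibitem{gleeson} J. P. Gleeson and D. J. Cahalane, Phys. Rev. E \textbf{75}, 056103 (2007).
\bibitem{payne} J. L. Payne, K. D. Harris, and P. S. Dodds, Phys. Rev. E \textbf{84}, 016110 (2011); arXiv:1103.0056.
\bibitem{harris} K. D. Harris, J. L. Payne, and P. S. Dodds, arXiv:1108.5398.
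\bibitem{lelarge} M. Lelarge, Games Econ. Behav. \textbf{75}, 752 (2012); arXiv:1012.2062.
\bibitem{karrer} B. Karrer and M. E. J. Newman, Phys. Rev. E \textbf{82}, 016101 (2010).
\bibitem{shrestha} M. Shrestha and C. Moore, Phys. Rev. E \textbf{89}, 022805 (2014).
\bibitem{lokhov} A. Y. Lokhov, M. M\'ezard, and L. Zdeborov\'a, Phys. Rev. E \textbf{91}, 012811 (2015).
\bibitem{miller} J. C. Miller, arXiv:1501.01585.
\bibitem{rossi} W. S. Rossi, G. Como, and F. Fagnani, arXiv:1604.05490.
\bibitem{br} A. D. Barbour and G. Reinert, Electron. J. Probab. \textbf{18}, no.~54 (2013); arXiv:1301.3288.
\bibitem{jlw} S. Janson, M. Luczak, and P. Windridge, Random Struct. Algorithms \textbf{45}, 726 (2014).
\bibitem{bhkk} A. D. Barbour, K. Hamza, H. Kaspi, and F. C. Klebaner, Adv. Appl. Probab. \textbf{47}, 1190 (2015).
\bibitem{cjk} P. Chigansky, P. Jagers, and F. C. Klebaner, arXiv:1806.03506.
\bibitem{dw} P. S. Dodds and D. J. Watts, Phys. Rev. Lett. \textbf{92}, 218701 (2004).
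\bibitem{nerman} O. Nerman, Z. Wahrsch. Verw. Gebiete \textbf{57}, 365 (1981).
\bibitem{diekmann} O. Diekmann, Nonlinear Anal. \textbf{1}, 459 (1977).
\bibitem{vbe} B. von Bahr and C.-G. Esseen, Ann. Math. Statist. \textbf{36}, 299 (1965).
\bibitem{sellke} T. Sellke, J. Appl. Probab. \textbf{20}, 390 (1983).
\bibitem{jl} S. Janson and M. J. Luczak, Random Struct. Algorithms \textbf{30}, 50 (2007).
\bibitem{kallenberg} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed. (Springer, New York, 2002), Chap.~4.
\end{thebibliography}

\end{document}
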